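\documentclass[reqno]{amsart}

\usepackage[margin=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\sma}{\wedge}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\St}{\mathcal{A}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The rate of convergence in the Segal conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Segal conjecture identifies the stable maps between classifying spaces of finite groups $G$ and $K$ with the completion of a Burnside module at the augmentation ideal $I$. We ask how large a skeleton of $BG$ is needed to detect an element of the Burnside module modulo $I^j$. If the Sylow subgroups of $G$ are abelian, a dimension linear in $j$ suffices. For every other finite group the dimension is at least $\exp(\delta j^{1/4})$ for some $\delta>0$. For $p$-groups we determine the exact asymptotic slope of the skeletal filtration along every element of the Burnside ring, and for all finite groups we give an explicit upper bound for the dimension.

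As an application, we obtain an effective Borsuk--Ulam theorem for finite $p$-groups.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ and $K$ be finite groups, let $I=I(G)$ be the augmentation ideal of the Burnside ring $A(G)$, and let $A(G,K)$ be the Grothendieck group of finite $(G\times K)$-sets with free $K$-action. Carlsson's proof of the Segal conjecture \cite{Carlsson}, together with work of Lewis--May--McClure \cite{LMM}, gives an isomorphism
\[ A(G,K)^\wedge_I \xrightarrow{\ \cong\ } \{BG_+,BK_+\} \]
onto the group of stable maps. Ragnarsson \cite{Ragnarsson} computed this completion on the level of spectra: one keeps only isotropy groups of prime power order, and completes at the corresponding prime. A stable map between classifying spaces is thereby described by a finite list of $p$-adic integers, for various $p$, and one ordinary integer.

This description does not say where on $BG$ the information is located. The right-hand side is filtered by the skeleta $BG^{(n)}$, and the completion theorem says only that this filtration defines the same topology as the $I$-adic one. For the representation ring, the comparison of the filtrations themselves is a main theme of Atiyah's paper \cite{Atiyah}. Here we take up the comparison for the Burnside ring. For $f\in A(G,K)$, let $\nu(f)\le\infty$ be the least $n$ such that the associated stable map is essential on $BG^{(n)}_+$, and put
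\[ \sigma_{G,K}(j)=\sup\{\nu(f)\mid f\notin I^jA(G,K)\}. \]
Thus $\sigma_{G,K}(j)$ is the dimension of the smallest skeleton that determines $f$ modulo $I^j$.

What is known about this function points to linear growth. For groups of prime order the skeletal filtration is governed by the Mahowald invariants of the powers of $p$, computed by Landweber \cite{Landweber} and Iriye \cite{Iriye}, and the growth is linear. The closest earlier work is that of Balderrama--Hou--Zhang \cite{BHZ}, who extend these computations to cyclic $p$-groups. In positive stems, the Bredon--L\"offler conjecture \cite{BG} predicts a linear bound for the group of order two. Laitinen \cite{Laitinen} compared the two topologies before the Segal conjecture was settled, but we know of no estimate of $\sigma_{G,K}$ for general $G$. Our main result is that linear growth is special to groups with abelian Sylow subgroups, and that for all other groups no polynomial bound holds.

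\begin{maintheorem}[Dichotomy theorem]\label{mthm:Dichotomy}
Let $G$ and $K$ be finite groups.
\begin{enumerate}
\item[(a)] If all Sylow subgroups of $G$ are abelian, there is a constant $C$ such that $\sigma_{G,K}(j)\le Cj$ for all $j\ge1$.
\item[(b)] Otherwise there is a constant $\delta>0$ such that $\sigma_{G,K}(j)\ge \exp(\delta j^{1/4})$ for all large $j$.
\end{enumerate}
\end{maintheorem}

For a $p$-group we can say how each individual element behaves. Write $\phi^H\colon A(G)\to\Z$ for the homomorphism that counts $H$-fixed points. For an abelian $p$-group $P$, written additively, put
\[ c(P)=2\,(|P|-|pP|). \]

\begin{maintheorem}[Slope theorem]\label{mthm:Slope}
Let $G$ be a finite $p$-group and let $f\in A(G)$.
\begin{enumerate}
\item[(a)] If $\phi^P(f)\ne0$ for some abelian subgroup $P$, then
\[ \lim_{j\to\infty}\frac{\nu(p^jf)}{j}=\min\{c(P)\mid P\le G \text{ abelian},\ \phi^P(f)\neq0\}. \]
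\item[(b)] Otherwise there is a constant $\delta>0$ such that $\nu(p^jf)\ge\exp(\delta j^{1/4})$ for all large $j$.
\end{enumerate}
\end{maintheorem}

Part (b) comes from complex cobordism. An element with no fixed points at abelian subgroups is nilpotent in $MU^0(BG)$, and it follows that its multiples by powers of $p$ have high Adams--Novikov filtration. We show that a $p$-local cohomotopy class of filtration greater than $r$, on any finite complex of dimension less than $p^r$, is killed by $p^{2r^4}$ (Proposition \ref{prop:Torsion}). The exponent here is a power of the logarithm of the dimension.

In view of these lower bounds, one would like an upper bound that is valid for every group. Let $\exp_\ell$ denote the $\ell$-fold iterate of the exponential function.

\begin{maintheorem}[Effective completion theorem]\label{mthm:Effective}
Let $G$ and $K$ be finite groups, and let $\ell\ge1$. Suppose that, for every prime $p$, the commutator subgroup of a Sylow $p$-subgroup of $G$ has order at most $p^\ell$. Then there is a constant $C$ such that
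\[ \sigma_{G,K}(j)\le\exp_\ell(Cj\log j)\quad\text{for all } j\ge 2. \]
\end{maintheorem}

For example, let $G$ be the quaternion group of order eight, with centre $Z$ and maximal subgroups $H_1,H_2,H_3$, and let
\[ f=2-[G/H_1]-[G/H_2]-[G/H_3]+[G/Z]. \]
Then $\phi^G(f)=2$, and all other fixed-point numbers of $f$ vanish. For large $j$, the stable map $2^jf$ first becomes essential on a skeleton whose dimension lies between $\exp(\delta j^{1/4})$ and $\exp(Cj\log j)$. So the lower bounds have the right form, although we do not determine the correct power of $j$. Nor do we know whether a single exponential suffices in Theorem \ref{mthm:Effective} when $\ell>1$.

Bartsch \cite{Bartsch} used the Segal conjecture to prove a qualitative Borsuk--Ulam theorem for $p$-groups. Our upper bound makes that theorem effective (Corollary \ref{cor:BorsukUlam}).

\subsection*{Outline} Section \ref{sec:Marks} collects elementary facts about the Burnside ring and the skeletal filtration. Abelian groups are treated in Section \ref{sec:Abelian} by means of formal groups. Section \ref{sec:Torsion}, in which no finite group appears, contains the torsion estimate. These results are combined in Section \ref{sec:Slope} to prove Theorem \ref{mthm:Slope}. In Section \ref{sec:Fixed} we bound the filtration that is lost on passing to fixed points, and in Section \ref{sec:StableMaps} we deduce Theorems \ref{mthm:Dichotomy} and \ref{mthm:Effective}. The letters $C$ and $\delta$ denote positive constants that depend only on the groups under discussion and may change from one occurrence to the next.

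\section{Marks and the skeletal filtration}\label{sec:Marks}
The numbers $\phi^H(f)$ are called the \emph{marks} of $f\in A(G)$. They embed $A(G)$ in the ring of conjugation-invariant integer functions on the subgroups of $G$, and the cokernel is killed by $|G|$; see \cite[Chapter 1]{tomDieck}. So for every conjugation-invariant set $\calS$ of subgroups there is an element $e_\calS\in A(G)$ with mark $|G|$ at the members of $\calS$ and mark zero elsewhere. It satisfies $e_\calS^2=|G|e_\calS$. We abbreviate $e_{\{G\}}\in A(G)$ to $e_G$.

We use a model of $EG$ with finite skeleta. For a spectrum $E$ and a class $f\in E^*(BG)$, let $\nu_E(f)$ be the least $n$ such that $f$ is nonzero on $BG^{(n)}$. By cellular approximation, $f$ vanishes on $X/G$ for every free $G$-complex $X$ of dimension less than $\nu_E(f)$. It follows that restriction and transfer do not decrease $\nu_E$. If $E$ is a ring spectrum, then $\nu_E(fg)\ge\nu_E(f)+\nu_E(g)$, and we apply $\nu_E$ to elements of $A(G)$ by way of the maps $A(G)\to\pi^0(BG)\to E^0(BG)$. Thus $\nu=\nu_\Sph$. Cohomology of spaces is unreduced throughout.

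\begin{lemma}\label{lem:Nilpotent}
Let $X$ be a $G$-CW complex of dimension $d$. If $f\in A(G)$ restricts to zero in $A(H)$ for every isotropy group $H$ of $X$, then $f^{d+1}$ maps to zero in $\pi^0(EG\times_GX)$.
\end{lemma}
\begin{proof}
The class $f$ vanishes on the Borel construction of the zero-skeleton of $X$, and the filtration by the skeleta of $X$ is multiplicative.
\end{proof}

\begin{lemma}\label{lem:Local}
If $G$ is a $p$-group and $f\in I$, then $\nu(f)$ can be computed in $p$-local or in $p$-complete cohomotopy.
\end{lemma}
\begin{proof}
Since $[G/1]f=0$, we have $|G|^nf=(|G|-[G/1])^nf\in I^{n+1}$, and so $\nu(|G|^nf)>n$. The image of $f$ in the finitely generated group $\pi^0(BG^{(n)})$ therefore has $p$-power order.
\end{proof}

\section{Abelian groups}\label{sec:Abelian}
In this section $P$ is a nontrivial abelian $p$-group of rank $h$, and $B$ is its character group, written additively. In a complex oriented theory, $x_\chi$ denotes the Euler class of $\chi\in B$ and $[p](t)$ denotes the $p$-series.

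The origin of the number $c(P)$ is the following observation. Suppose that, in some quotient of the cohomology ring of $BP$, the series $[p](t)$ is a multiple of $\prod_{b\in B[p]}(t-x_b)$. The difference $x_\chi-x_b$ is a unit multiple of $x_{\chi-b}$. Taking the coefficient of $t$, and evaluating at $x_\chi$, we find
\begin{equation}\label{eq:Divide}
 \prod_{0\ne b\in B[p]}x_b\ \Big|\ p \qquad\text{and}\qquad \prod_{p\chi'=p\chi}x_{\chi'}\ \Big|\ x_{p\chi}.
\end{equation}
Starting from the first product, use the second relation repeatedly to replace the factors indexed by elements of $pB$. The result is
\begin{equation}\label{eq:Product}
 \Pi\mid p,\qquad\text{where}\quad \Pi=\prod_{\chi\in B\setminus pB}x_\chi .
\end{equation}
The product $\Pi$ has $c(P)/2$ factors.

\begin{proposition}\label{prop:AbelianLower}
We have $\nu_{MU}(p^je_P)\ge c(P)j-C$ for all $j\ge0$.
\end{proposition}
\begin{proof}
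Let $\Delta=\prod_{\chi\ne0}x_\chi\in MU^*(BP)$. Divide $[p](t)$ by $\prod_{b\in B[p]}(t-x_b)$. The remainder is a polynomial of degree less than $|B[p]|$ that vanishes at every $x_b$. Its coefficients are therefore killed by the Vandermonde determinant of the $x_b$, and so by a power of $\Delta$. Hence \eqref{eq:Divide} and \eqref{eq:Product} hold modulo $\Delta$-power torsion. That is, $\Delta^k(p-\gamma\Pi)=0$ for some $k$ and some $\gamma\in MU^*(BP)$.

The class $\Delta^k$ is the Euler class of a representation whose unit sphere has no fixed points. By Lemma \ref{lem:Nilpotent} and the Gysin sequence, it divides some power $e_P^N=|P|^{N-1}e_P$. Hence $p^je_P^N=\gamma^j\Pi^je_P^N$ for all $j$, and this class has filtration at least $c(P)j$.
\end{proof}

\begin{proposition}\label{prop:AbelianUpper}
For every $f\in A(P)$ we have $\nu(f)\le c(P)\,v_p(\phi^P(f))+h$.
\end{proposition}
\begin{proof}
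Write $P=\prod_{i=1}^h\Z/q_i$ as a subgroup of the torus $T=(S^1)^h$. Let $E$ be Morava $E$-theory of height $h$ and put $R=F(BT_+,E)$, so that $\pi_0R=E_0[[x_1,\dots,x_h]]$. The Gysin sequences give an equivalence of $R$-modules
\[ F(BP_+,E)\simeq R/([q_1](x_1),\dots,[q_h](x_h)). \]
Let $D$ be the quotient of $E^0(BP)$ that classifies level $B$-structures. By the theorem of Drinfeld and Strickland \cite[Section 7]{Strickland}, $D$ is a regular local ring with regular system of parameters $x_1,\dots,x_h$. By definition, $\prod_{b\in B[p]}(t-x_b)$ divides $[p](t)$ over $D$. Both have Weierstrass degree $p^h$, so the divisibilities \eqref{eq:Divide} and \eqref{eq:Product} are equalities up to units in $D$.

For $\chi\notin pB$, the element $x_\chi$ has order one with respect to the maximal ideal of $D$. It follows that $p$ has order $c(P)/2$, and that $x_\chi\ne0$ for all $\chi\neq0$. A transfer from a proper subgroup is killed by some such $x_\chi$, and $D$ is a domain. So the image of $f$ in $D$ is the integer $\phi^P(f)$, which we may assume is nonzero. It has order $k=c(P)v_p(\phi^P(f))/2$. Choose a monomial $x_1^{a_1}\cdots x_h^{a_h}$ that occurs in its initial form, and put $y_i=x_i^{a_i+1}$. Then $\sum a_i=k$, and $f$ is nonzero in $D/(y_1,\dots,y_h)$.

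The kernel of the surjection of regular local rings $\pi_0R\to D$ is generated by a regular sequence. The quotient of $R$ by this sequence is an even $R$-module $\mathbf D$ with $\pi_0\mathbf D=D$. Since $R$ is even, each member of the sequence acts by a null map on $\mathbf D$, and hence so does each $[q_i](x_i)$. The map $R\to\mathbf D$ therefore extends to an $R$-module map $F(BP_+,E)\to\mathbf D$. Put $X=\prod_iS^{2a_i+1}$, with the coordinatewise action of $P$. On killing the $y_i$ we obtain a map
\[ F(X/P_+,E)\simeq F(BP_+,E)/(y_1,\dots,y_h)\longrightarrow \mathbf D/(y_1,\dots,y_h) \]
which sends $f$ to a nonzero class. As $X$ is a free $P$-complex of dimension $2k+h$, this proves the claim.
\end{proof}

\section{Torsion in high Adams--Novikov filtration}\label{sec:Torsion}
In this section all spectra are $p$-local. For a ring spectrum $E$, let $J_E$ be the fibre of the unit $\Sph\to E$. A map $U\to\Sph$ has \emph{$E$-filtration at least $i$} if it lifts to $J_E^{\sma i}$. If $M$ is an $E$-module, the map $J_E\sma M\to M$ is null. By naturality, so is the composite $J_E\sma V\to V\to M$ for every map $V\to M$.

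\begin{proposition}\label{prop:Torsion}
Let $r\ge1$, and let $U$ be a finite spectrum with cells in dimensions less than $p^r$. If $f\colon U\to\Sph$ has $MU$-filtration at least $r+1$, then $p^{2r^4}f=0$.
\end{proposition}

Burklund \cite{Burklund} bounds torsion in the stable stems by combining the nilpotence theorem with exponents for the Adams--Novikov $E_2$-term. We proceed differently, descending through the Thom spectra $X(m)$ of $\Omega SU(m)\to BU$ as in the work of Devinatz--Hopkins--Smith \cite{DHS}. We need the following facts about these ring spectra; see \cite[Section 1]{DHS} and \cite[Theorem 6.5.1]{Ravenel}.
\begin{enumerate}
\item[(X1)] We have $X(1)=\Sph$, and $MU/X(m)$ is $2m$-connective.
\item[(X2)] The map $X(m+1)_*X(m)\to X(m+1)_*X(m+1)$ is a split injection of free $X(m+1)_*$-modules.
\item[(X3)] For $p^{i-1}\le m<p^i$, the spectrum $X(m)$ is a wedge of suspensions of a spectrum that depends only on $i$. In particular, there is a map $X(p^i-1)\to X(p^{i-1})$ under $\Sph$.
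\end{enumerate}

In homology, $X(m+1)$ is obtained from $X(m)$ by adjoining a polynomial generator $t$ of degree $2m$. The next lemma is a topological version of the fact that polynomials in $t$ of degree less than $p^r$ can be integrated with small denominators.

\begin{lemma}\label{lem:Integrate}
Let $m,r\ge1$, let $b=r^2+r$, and put $\overline X=X(m+1)/X(m)$. Then $p^b$ times the truncation map $\overline X\to\tau_{\le p^r}\overline X$ factors through $\Sigma^{2m}X(m+1)$.
\end{lemma}
\begin{proof}
The fibre sequence $\Omega SU(m)\to\Omega SU(m+1)\to\Omega S^{2m+1}$ makes $X(m)$ a module over $\Lambda=\Sigma^\infty\Omega^2S^{2m+1}_+$, with $\Sph\sma_\Lambda X(m)\simeq X(m+1)$. The augmented ring $\Lambda$ is the free $E_2$-algebra on $S^{2m-1}$. It is therefore graded, with the generator in weight one and with $\Sph$ as its part of weight zero. We work with nonnegatively graded right $\Lambda$-modules, and apply $-\sma_\Lambda X(m)$ at the end.

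For such a module $M$, let $M\{k\}$ be $\Sigma^{2mk}M$ with weights raised by $k$, and let $M\langle k\rangle$ be the part of $M\sma_\Lambda\Sph$ of weight $k$. There is a natural exhaustive filtration $M_{\le0}\to M_{\le1}\to\cdots\to M$, in which $M_{\le k}$ is built from free modules on generators of weight at most $k$, and $M_{\le k}\to M$ is an equivalence in weights at most $k$. The quotient $M_{\le k}/M_{\le k-1}$ is free on $M\langle k\rangle$. The functor $[M_{\le k},-]$ inverts all maps that are equivalences in weights at most $k$. By adjunction,
\begin{equation}\label{eq:Adjoint}
 [M,\Sph\{w\}]_*\cong[M\langle w\rangle,S^{2mw}]_* .
\end{equation}

The homology of $\Sph\sma_\Lambda\Sph\simeq\Sigma^\infty\Omega S^{2m+1}_+$ is polynomial on a primitive class of degree $2m$ and weight one. So $\Sph\langle k\rangle\simeq S^{2mk}$, and \eqref{eq:Adjoint} provides maps $\gamma_w\colon\Sph\to\Sph\{w\}$. The map $\gamma_w\sma_\Lambda\Sph$ is a cap product, and so $\gamma_w\langle k\rangle$ has degree $\binom kw$ for $k\ge w$. Let $Y$ be the fibre of $\gamma_1$. Then $Y_{\le0}\simeq\Lambda$, and for $k\geq1$,
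\[ Y\langle k\rangle\simeq\Sigma^{2mk-1}\Sph/k . \]
This Moore spectrum is contractible if $p\nmid k$, and its identity map is killed by $p^{v_p(k)+1}$.

Let $w=p^k$ with $k\ge1$. We claim that $p^{2k+2}$ times the map $Y_{\le pw-1}\to Y$ factors through $Y_{\le w-1}\to Y$. The map $\gamma_1$ restricts to a map $\Sph_{\le w-1}\to(\Sph_{\le w-1})\{1\}$, whose fibre $Y'$ is generated in weights at most $w$. Putting $V=\Sph/\Sph_{\le w-1}$, we get a cofibre sequence
\[ \Sigma^{-1}V\{1\}\longrightarrow Y/Y'\longrightarrow V . \]
The map $\gamma_w$ factors through a map $V\to\Sph\{w\}$. The latter is an equivalence in weights less than $pw$, because $\binom iw$ is prime to $p$ for $w\le i<pw$. With $M=Y_{\le pw-1}$, we conclude from \eqref{eq:Adjoint} that
\[ [M,V]_*\cong[Y\langle w\rangle,S^{2mw}]_* \quad\text{and}\quad [M,V\{1\}]_*\cong[Y\langle w+1\rangle,S^{2m(w+1)}]_*=0. \]
Hence $p^{k+1}$ kills $[M,Y/Y']$. So $p^{k+1}$ times the map $M\to Y$ lifts to $Y'$, and therefore to $Y_{\le w}$. Furthermore, $p^{k+1}$ times the identity of $Y_{\le w}$ lifts to $Y_{\le w-1}$, since the quotient is free on $Y\langle w\rangle$. This proves the claim.

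Apply the claim for $k=r-1,\dots,1$ in turn. As $Y_{\le p-1}\simeq\Lambda$ and $\sum_{k=1}^{r-1}(2k+2)\le b$, we find that $p^b$ kills the map from $Y_{\le p^r-1}$ to $\overline Y=Y/\Lambda$. Since $\overline Y$ vanishes in weight zero, $[\Sigma\Lambda,\overline Y]=0$, and so $p^b$ also kills the map $\overline Y_{\le p^r-1}\to\overline Y$.

Now $\overline Y$ is the fibre of a map $\Sph/\Lambda\to\Sph\{1\}$. Applying $-\sma_\Lambda X(m)$ gives a cofibre sequence
\[ \overline Y\sma_\Lambda X(m)\longrightarrow\overline X\longrightarrow\Sigma^{2m}X(m+1). \]
The spectrum $(\overline Y/\overline Y_{\le p^r-1})\sma_\Lambda X(m)$ is $(2mp^r-1)$-connective, and $2mp^r-1>p^r$. Therefore $p^b$ kills the map $\overline Y\sma_\Lambda X(m)\to\tau_{\le p^r}\overline X$, which gives the factorization.
\end{proof}

The point of the following step is that only one unit of filtration is lost.

\begin{lemma}\label{lem:Step}
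Let $U$ be as in Proposition \ref{prop:Torsion}, and let $b=r^2+r$. If $f\colon U\to\Sph$ has $X(m+1)$-filtration at least $i+1$, then $p^{bi}f$ has $X(m)$-filtration at least $i$.
\end{lemma}
\begin{proof}
Put $E=X(m+1)$, $J=J_E$ and $J'=J_{X(m)}$. Each of the two maps $X(m)\to E$ and $X(m)\to X(m)\sma E$ factors through the other: in one direction use the multiplication of $E$, and in the other use (X2). Computing their pushout in two ways, we obtain
\[ E\vee\Sigma(X(m)\sma J)\simeq(X(m)\sma E)\vee\overline X. \]
By Lemma \ref{lem:Integrate}, $p^b$ times the map $X(m)\sma J\to\tau_{<p^r}(X(m)\sma J)$ therefore factors through an $E$-module. It follows that $p^b$ times the composite $J\sma J\to J\to X(m)\sma J$ factors through a $p^r$-connective spectrum.

Consequently, if $V$ is connective and $g\colon U\to V\sma J\sma J$ is any map, then the image of $p^bg$ in $V\sma J$ becomes null in $V\sma X(m)\sma J$, and so lifts to $V\sma J'\sma J$. Taking $V=J'^{\sma a}\sma J^{\sma(i-1-a)}$ for $a=0,\dots,i-1$, we see that $p^{bi}f$ lifts to $J'^{\sma i}\sma J$.
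\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Torsion}]
By (X1), $f$ has $X(p^r)$-filtration at least $r+1$. By Lemma \ref{lem:Step} and (X3), multiplication by $p^{bi}$ carries maps of $X(p^i)$-filtration at least $i+1$ to maps of $X(p^{i-1})$-filtration at least $i$. Do this for $i=r,\dots,1$. The resulting map has positive $\Sph$-filtration, and so is null. The total exponent is $(r^2+r)^2/2\le2r^4$.
\end{proof}

\section{The slope theorem}\label{sec:Slope}
In this section $G$ is a group of order $p^a$. We pass from abelian subgroups to $G$, and then from complex cobordism to stable cohomotopy. Both steps rest on a topological form of the containment $(\mathfrak a+\mathfrak b)^{N+t}\subseteq\mathfrak a^N+\mathfrak b^{t+1}$ of ideals. We state it for spectra with $G$-action in the Borel sense.

\begin{lemma}\label{lem:Ideals}
Let $R$ be a ring spectrum with $G$-action, and let $M$ be a spectrum with $G$-action that has a finite filtration with $t+1$ layers, each of which is an $R$-module. Suppose that $g\in\pi^0(BG)$ maps to zero in $\pi_0F(EG^{(n-1)}_+,R)^{hG}$. Then, for $N\ge1$, the group $g^{N+t}\pi_0M^{hG}$ maps to zero in $\pi_0F(EG^{(Nn-1)}_+,M)^{hG}$.
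\end{lemma}
\begin{proof}
Let $D=F(EG^{(n-1)}_+,\Sph)$, and let $L=F(EG/EG^{(n-1)},\Sph)$ be the fibre of its unit. The spectrum $\Sph/L^{\sma N}$ has a filtration with the $N$ layers $L^{\sma i}\sma D$. The product filtration on $\Sph/L^{\sma N}\sma M$ has $N+t$ layers, all of which are modules over $D\sma R$. As $g$ acts by zero on each layer, $g^{N+t}$ acts by zero on $\Sph/L^{\sma N}\sma M$.

The diagonal $EG^{(Nn-1)}_+\to(EG/EG^{(n-1)})^{\sma N}$ is equivariantly null, since its target is $(Nn-1)$-connected. So the unit of $F(EG^{(Nn-1)}_+,\Sph)$ factors through $\Sph/L^{\sma N}$, and the result follows.
\end{proof}

Choose a faithful unitary representation of $G$, and let $\mathrm{Fl}$ be its manifold of complete flags. This is a finite $G$-CW complex with abelian isotropy groups, whose dimension we call $d$. Its use below follows \cite{HKR,MNN}.

\begin{lemma}\label{lem:Descent}
Let $g\in I$ and $n,N,r\ge1$.
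\begin{enumerate}
\item[(a)] If $\nu_{MU}(g|_P)\ge n$ for all abelian $P\le G$, then $\nu_{MU}(g^{N+d})\ge Nn$.
\item[(b)] If $\nu_{MU}(g)\ge n$ and $Nn\le p^r$, then $\nu(p^{2r^4}g^{N+r})\ge Nn$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Lemma \ref{lem:Ideals} with $R=\prod_PF(G/P_+,MU)$ and with $M=F(\mathrm{Fl}_+,MU)$, filtered by skeleta. Thus $g^{N+d}$ vanishes on the flag bundle over $BG^{(Nn-1)}$. Pullback to a flag bundle is injective in complex cobordism.

For (b), take $R=MU$ and $M=\Sph/J_{MU}^{\sma(r+1)}$, with trivial actions. The lemma shows that the restriction of $g^{N+r}$ to $BG^{(Nn-1)}$ has $MU$-filtration at least $r+1$. Now use Proposition \ref{prop:Torsion} and Lemma \ref{lem:Local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:Slope}]
If $\phi^1(f)\ne0$, both sides of the formula in (a) are zero. So assume that $f\in I$. Let $\calS$ be the set of subgroups at which $f$ has nonzero mark, and put $e=e_\calS\in I$. Since $ef=p^af$, it suffices to prove the lower bounds for $e$ in place of $f$.

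In case (b), $e$ restricts to zero on every abelian subgroup. By Lemma \ref{lem:Descent}(a), $\nu_{MU}(e^{d+1})=\infty$. Lemma \ref{lem:Descent}(b), with $N=1$ and $n=p^r$, then shows that
\[ \nu(p^je)\ge p^r\qquad\text{whenever}\quad j\ge2r^4+a(d+1)(r+1). \]
This proves (b).

In case (a), let $c$ denote the minimum in the statement. By restricting to a subgroup at which it is attained, we deduce from Proposition \ref{prop:AbelianUpper} that $\limsup\nu(p^jf)/j\le c$. In the other direction, a comparison of marks shows that for abelian $P$,
\[ e|_P=[G:P]\sum_{P'\le P,\ P'\in\calS}\tr_{P'}^P(e_{P'}). \]
So $\nu_{MU}(p^ie|_P)\ge ci-C$ by Proposition \ref{prop:AbelianLower}, and Lemma \ref{lem:Descent}(a) gives
\[ \nu_{MU}\bigl(p^{(i+a)(N+d)-a}e\bigr)\ge N(ci-C). \]
Fix $0<\varepsilon<c$. Taking $i$ and $N$ large, we find integers $l$ and $n$ with
\[ \nu_{MU}(p^le)\ge n\ge(c-\varepsilon)(l+a). \]
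Keep $l$ and $n$ fixed. For any $N\geq 2$, put $r=\lceil\log_p(Nn)\rceil$ and apply Lemma \ref{lem:Descent}(b) to $p^le$. This gives
\[ \nu(p^je)\ge(c-\varepsilon)(l+a)N\qquad\text{whenever}\quad j\ge(l+a)(N+r)+2r^4. \]
Since $r^4/N\to0$ as $N\to\infty$, we conclude that $\liminf\nu(p^je)/j\ge c-\varepsilon$.
\end{proof}

\section{Passage to fixed points}\label{sec:Fixed}
We turn to upper bounds for nonabelian groups. The input is the algebra behind the Segal conjecture for the group $C_p$ of order $p$, from which we extract a rate of convergence. The resulting Lemma \ref{lem:Tor} is in the spirit of Bruner's weak form of the algebraic Bredon--L\"offler conjecture \cite{Bruner}.

\subsection{An algebraic estimate}
Let $\St$ be the mod $p$ Steenrod algebra, and let $\St_r$ be the subalgebra generated by $\beta$ and the $P^{p^i}$ with $i<r$. At $p=2$ we read $\beta=Sq^1$ and $P^k=Sq^{2k}$. Then $\St_r$ agrees with $\St$ in degrees less than $q_r=2(p-1)p^r$. We omit the first argument $\Fp$ from Tor groups. The May spectral sequence shows that
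\begin{equation}\label{eq:May}
 \Tor^{\St_r}_{s,t}(\Fp)=0\quad\text{for } t>sp^{r+1}.
\end{equation}

Let $L=\widehat H^*(C_p;\Fp)$, with invertible generator $x$ in degree two, and let $L'\subseteq L$ be the summand $\widehat H^*(\Sigma_p;\Fp)$. Projection to degree $-1$ is an $\St$-linear map $\epsilon\colon L\to\Sigma^{-1}\Fp$. We use two results of Lin--Davis--Mahowald--Adams \cite{LDMA} and Adams--Gunawardena--Miller \cite[Sections 1 and 2]{AGM}. First, $\epsilon|_{L'}$ induces an isomorphism on $\Tor^\St$. Second, there are compatible $(\St_r,\St_{r-1})$-bimodules $B_r\subseteq B_{r+1}\subseteq\cdots$, free on each side, with $B_r\otimes_{\St_{r-1}}\Fp\cong\Sigma L'$, and $B_r$ has a left basis with one element in each degree divisible by $q_r$. Hence
\begin{equation}\label{eq:Splitting}
 \Tor^{\St_r}(L')\cong\bigoplus_{k\in q_r\Z}\Sigma^{k-1}\Tor^{\St_{r-1}}(\Fp).
\end{equation}
For $r'>r$, the map to $\Tor^{\St_{r'}}(L')$ kills the summands with $q_{r'}\nmid k$, and on the summand with $k=0$ it is induced by the inclusion $\St_{r-1}\subseteq\St_{r'-1}$.

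Let $N$ be the kernel of $\epsilon$, and let $N_d\subseteq N$ be the submodule of elements of degree at least $-d$.

\begin{lemma}\label{lem:Tor}
Let $d\ge u\ge1$ and $d'\ge2p^5u^2d$. Then the map $\Tor^\St_{s,t}(N_d)\to\Tor^\St_{s,t}(N_{d'})$ is zero for $0\le s,t\le u$.
\end{lemma}
\begin{proof}
Choose $r$ and $r'$ with $d<p^{r-1}\le pd$ and $up^{r+1}<p^{r'}\le up^{r+2}$. Since $q_{r-1}>d+u$, every class in $\Tor^\St_{s,t}(N_d)$ comes from a class $z\in\Tor^{\St_r}_{s,t}(N_d)$.

Multiplication by $x^{p^{r'}}$ is $\St_{r'}$-linear, and $L=\bigoplus_{i=0}^{p-2}x^{ip^{r'}}L'$. By \eqref{eq:Splitting}, $\Tor^{\St_r}(L)$ is thus a sum of copies of $\Sigma^{-1}\Tor^{\St_{r-1}}(\Fp)$, indexed by pairs $(i,k)$ and shifted by $2ip^{r'}+k$. By \eqref{eq:May}, a summand that is nonzero in bidegree $(s,t)$ has $|2ip^{r'}+k|<p^{r'}$. If it also has nonzero image over $\St_{r'}$, then $q_{r'}\mid k$, and this forces $i=k=0$.

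Since $t+1<q_{r-1}$, the summand with $i=k=0$ injects into $\Tor^\St_{*,t}(L')$. By a dimension count, $\epsilon$ maps it isomorphically onto
\[ \Tor^{\St_{r'}}_{*,t}(\Sigma^{-1}\Fp)=\Tor^{\St}_{*,t}(\Sigma^{-1}\Fp). \]
As $\epsilon$ kills $z$, it follows that $z$ vanishes in $\Tor^{\St_{r'}}_{s,t}(L)$. It also follows, from the long exact sequence, that $\Tor^{\St_{r'}}_{s,t}(N)$ injects into this group. So $z$ vanishes in $\Tor^{\St_{r'}}_{s,t}(N)$.

Compute the last group with a minimal resolution of $\Fp$. By \eqref{eq:May}, a chain of bidegree $(s+1,t)$ involves only elements of $N$ of degree at least $-(u+1)p^{r'+1}\ge-d'$. So $z$ already vanishes in $\Tor^{\St_{r'}}_{s,t}(N_{d'})$.
\end{proof}

\subsection{Central extensions}
For a normal subgroup $Z$ of $G$, taking $Z$-fixed points defines a homomorphism $A(G)\to A(G/Z)$, which we write as $f\mapsto f^Z$.

\begin{proposition}\label{prop:Central}
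Let $Z$ be a central subgroup of order $p$ in a $p$-group $G$. There is a constant $C$ with the following property. If $m\ge2$ and $f\in A(G)$ satisfies $\nu(f)\ge m^{Cm}$, then $p^m$ divides $\phi^Z(f)$, and $\nu(f^Z-\phi^Z(f))>m$.
\end{proposition}
\begin{proof}
Put $Q=G/Z$, and let $V$ be the representation of $G$ induced from a faithful complex character of $Z$. The group $Z$ acts freely on its unit sphere. For $l\ge1$, let $X_l$ be the $Z$-fixed-point spectrum of the genuine $G$-spectrum $S^{-lV}$, regarded as a spectrum with $Q$-action. These spectra form a tower over $\Phi^ZS^{-lV}=\Sph$, on which $Q$ acts trivially. The connecting map of the cofibre sequence
\[ (S^{-lV})_{hZ}\longrightarrow X_l\longrightarrow\Sph \]
is the usual map from $S^{-1}$ to a stunted lens spectrum, and induces $\epsilon$ in cohomology, up to a unit. So $H^*(X_l;\Fp)\cong N_{2l|Q|}$, and the maps in the tower induce the inclusions.

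For a spectrum $X$, put
\[ W^tX=\Tot\bigl(\tau_{\ge t}(H\Fp^{\sma(\bullet+1)}\sma X)\bigr). \]
If $X$ is bounded below and of finite type, this is a complete, functorial filtration of $X^\wedge_p$, the d\'ecalage of the Adams tower, and
\[ \pi_i(W^tX/W^{t+1}X)\cong\Ext_\St^{t-i,t}(H^*X,\Fp). \]
The cofibre of $W^0X\to X^\wedge_p$ has homotopy only in negative degrees. Put $u=2m+3$, and for a spectrum $X$ with $Q$-action write
\[ \Gamma(X)=F(EQ^{(m)}_+,X)^{hQ}. \]
Filter $\Gamma(W^0X_l/W^uX_l)$ by the sum of the index $t$ and the dimension $i$ of a cell of $EQ$. This filtration is natural in $l$ and has $u+m$ layers. The group $\pi_0$ of each layer is a sum of groups $\Ext^{t-i,t}_\St(N_{2l|Q|},\Fp)$ with $0\le i\le t<u$. By the dual of Lemma \ref{lem:Tor}, the map $X_{2p^5u^2l}\to X_l$ induces zero on all these groups when $l\ge u$. Therefore, with $l=u(2p^5u^2)^{u+m}$, the map
\begin{equation}\label{eq:Zero}
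 \pi_0\Gamma(W^0X_l/W^uX_l)\longrightarrow\pi_0\Gamma(W^0X_u/W^uX_u)
\end{equation}
is zero.

The $G$-complex $S(lV)\times EQ^{(m)}$ is free, and for a suitable $C$ its dimension is less than $m^{Cm}$. So $f$ vanishes on it. The image of $f$ in the $G$-equivariant cohomotopy of $EQ^{(m)}_+$ therefore extends over $S^{lV}\sma EQ^{(m)}_+$. Such an extension is an element of $\pi_0\Gamma(X_l)$ whose image in $\pi_0\Gamma(\Sph)=\pi^0(BQ^{(m)})$ is the restriction of $f^Z$. After $p$-completion it lifts to $\pi_0\Gamma(W^0X_l)$. Since \eqref{eq:Zero} is zero, the restriction of $f^Z$ lifts to $\pi_0\Gamma(W^u\Sph)$.

By the Adams vanishing line, $\pi_iW^u\Sph=0$ for $0<i\le m$, so every element of $\pi_0\Gamma(W^u\Sph)$ is pulled back from a point. The image of $\pi_0W^u\Sph$ in $\Z_p$ lies in $p^u\Z_p$. Thus, in $p$-complete cohomotopy, the restriction of $f^Z$ to $BQ^{(m)}$ is a constant divisible by $p^u$. That constant is $\phi^Z(f)$, and Lemma \ref{lem:Local} finishes the proof.
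\end{proof}

\begin{proposition}\label{prop:Marks}
Let $G$ be a nontrivial $p$-group whose commutator subgroup has order $p^\ell$. There is a constant $C$ such that, for $j\ge2$ and $f\in A(G)$ with $p^j\nmid\phi^G(f)$, we have
\[ \nu(f)\le\begin{cases} Cj &\text{if } \ell=0,\\ \exp_\ell(Cj\log j) &\text{if } \ell\ge1.\end{cases} \]
\end{proposition}
\begin{proof}
The case $\ell=0$ follows from Proposition \ref{prop:AbelianUpper}. If $\ell\ge1$, the commutator subgroup contains a subgroup $Z$ of order $p$ that is central in $G$, and by induction the statement holds for $G/Z$. Let $m$ be the least integer that exceeds both $j$ and the bound for $G/Z$. Suppose that $\nu(f)\ge m^{Cm}$. By Proposition \ref{prop:Central} and the inductive hypothesis, $p^j$ divides both $\phi^Z(f)$ and
\[ \phi^{G/Z}(f^Z-\phi^Z(f))=\phi^G(f)-\phi^Z(f), \]
which is a contradiction. So $\nu(f)<m^{Cm}$, and this is a bound of the required form.
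\end{proof}

\begin{corollary}\label{cor:BorsukUlam}
Let $G$ be a $p$-group whose commutator subgroup has order at most $p^\ell$, where $\ell\geq1$. Suppose that there is a $G$-map from an $(n-1)$-connected $G$-space to a $G$-CW complex of dimension $m\ge2$ without fixed points. Then $n\le\exp_\ell(Cm\log m)$.
\end{corollary}
\begin{proof}
The source receives a $G$-map from $EG^{(n)}$, so $\nu(e_G^{m+1})>n$ by Lemma \ref{lem:Nilpotent}. Since $\phi^G(e_G^{m+1})=|G|^{m+1}$, Proposition \ref{prop:Marks} applies with $j$ linear in $m$.
\end{proof}

\section{Stable maps between classifying spaces}\label{sec:StableMaps}
Now let $G$ and $K$ be arbitrary finite groups. For $H\le G$ and a homomorphism $\varphi\colon H\to K$, let $\phi^{H,\varphi}$ denote the mark at the graph of $\varphi$ in $G\times K$. These marks, taken over conjugacy classes of pairs $(H,\varphi)$, embed $A(G,K)$ with finite index in a product of copies of $\Z$. For $g\in A(G)$ we have $\phi^{H,\varphi}(gf)=\phi^H(g)\phi^{H,\varphi}(f)$.

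Let $A_0\subseteq A(G,K)$ be the kernel of the mark at the trivial subgroup. An element outside $A_0$ has $\nu=0$. For $f\in A_0$, put
\[ v(f)=\min v_p(\phi^{H,\varphi}(f)), \]
where the minimum is over all primes $p$ and all pairs $(H,\varphi)$ in which $H$ is a nontrivial $p$-group. The next lemma is a quantitative form, in degree zero, of the description of $I$-adic completion in \cite{Ragnarsson}.

\begin{lemma}\label{lem:Adic}
Let $f\in A_0$ and $j\ge1$. If $f\in I^jA(G,K)$, then $v(f)\ge j$. Conversely, there is a constant $C$ such that $v(f)\ge Cj$ implies $f\in I^jA(G,K)$.
\end{lemma}
\begin{proof}
The first claim holds because $\phi^H(I)\subseteq p\Z$ for a $p$-group $H$.

The second can be checked after localizing at each prime $p$. Since $[G/1]A_0=0$, we have $|G|^jA_0\subseteq I^jA(G,K)$, and this settles the primes that do not divide $|G|$. For the other primes, let $\varepsilon\in A(G)_{(p)}$ be Dress's idempotent \cite[Chapter 1]{tomDieck}, which has mark one at the $p$-subgroups and mark zero elsewhere. The idempotent $1-\varepsilon$ lies in $I_{(p)}$, and hence in all its powers. All marks of $\varepsilon f$ are divisible by $p^{v(f)}$. As the marks embed $A(G,K)$ with finite index, $\varepsilon f$ lies in $|G|^j(A_0)_{(p)}$ once $v(f)\ge Cj$.
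\end{proof}

\begin{proof}[Proof of Theorems \ref{mthm:Dichotomy}(a) and \ref{mthm:Effective}]
The operation $(X,Y)\mapsto(X\times Y)/K$ defines a pairing
\[ \langle-,-\rangle\colon A(G,K)\times A(G\times K)\longrightarrow A(G). \]
The cohomotopy class of $\langle f,\omega\rangle$ is the stable composite
\[ BG_+\xrightarrow{\ \mathrm{diag}\ }BG_+\sma BG_+\xrightarrow{\ 1\sma f\ }BG_+\sma BK_+\xrightarrow{\ \omega\ }\Sph, \]
as one sees for transitive $f$ by Frobenius reciprocity. Hence $\nu(\langle f,\omega\rangle)\ge\nu(f)$. Counting fixed orbits gives
\[ \phi^H(\langle f,\omega\rangle)=\frac1{|K|}\sum_{\psi\colon H\to K}\phi^{H,\psi}(f)\,\phi^{H,\psi}(\omega). \]

Suppose that $f\in A_0$ does not lie in $I^jA(G,K)$. By Lemma \ref{lem:Adic}, there is a pair $(H,\varphi)$, with $H$ a nontrivial $p$-group, such that $v_p(\phi^{H,\varphi}(f))<Cj$. Take $\omega=e_\calS\in A(G\times K)$, where $\calS$ is the conjugacy class of the graph of $\varphi$. Then $\phi^H(\langle f,\omega\rangle)$ is the product of $\phi^{H,\varphi}(f)$ and a positive integer that does not depend on $f$. So the restriction $g\in A(H)$ of $\langle f,\omega\rangle$ satisfies $\nu(f)\le\nu(g)$ and $v_p(\phi^H(g))<Cj$. Both theorems now follow from Proposition \ref{prop:Marks}, applied to $H$.
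\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:Dichotomy}(b)]
The homomorphisms $1\to K\to1$ make $A(G)$ a retract of the module $A(G,K)$, compatibly with stable maps. So we may assume that $K=1$. Let $P$ be a nonabelian Sylow $p$-subgroup of $G$, of order $p^a$, and put $f_j=\tr_P^G(p^je_P)$. Its mark at $P$ is $p^{j+a}[N_G(P):P]$, so $f_j\notin I^{j+a+1}$ by Lemma \ref{lem:Adic}. The marks of $e_P$ at abelian subgroups vanish. By Theorem \ref{mthm:Slope}(b), for all large $j$,
\[ \sigma_{G,1}(j+a+1)\ge\nu(f_j)\ge\nu(p^je_P)\ge\exp(\delta j^{1/4}). \qedhere \]
\end{proof}

The same retraction shows that Theorem \ref{mthm:Dichotomy}(b) also holds when $K$ is a compact Lie group.

\end{document}
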